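\documentclass[twocolumn,prl,aps,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Width-independent selection of a topological vortex by superradiance in a slender Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study superradiant backscattering of a pump of arbitrary winding number $\ell$ by a Bose-Einstein condensate, keeping all paraxial optical modes, all first-order matter-wave side modes, diffraction and propagation. We show that in a slender condensate the vortex of charge $\ell$ is selected whatever the widths and radial profiles of the pump and the cloud. Its growth rate approaches a value $G$, while that of every competing channel is at most $0.339\,G$. For short pulses the depletion of the condensate mode is treated exactly, and the fraction of the $N$ atoms that end outside the vortex channel is $O(N^{-0.66})$ for a length that grows only as $\ln N$. An explicit condition on the Fresnel number replaces the earlier requirement that the pump be wider than the condensate.
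\end{abstract}
\maketitle

A light beam with a helical phase front, such as a Laguerre-Gaussian (LG) mode, carries a quantized orbital angular momentum (OAM) per photon \cite{Allen}. Two-photon transitions driven by a pair of lasers can hand this OAM to a Bose-Einstein condensate (BEC), where it is stored as a vortex \cite{Andersen}. In superradiance (SR) \cite{Dicke,Inouye,Moore,Zobay} the second beam grows from vacuum fluctuations instead. The charge of the vortex is then decided by a competition between scattering channels.

Ta\c{s}g\i n, M\"ustecapl\i o\u{g}lu and You \cite{Tasgin} proposed to create a vortex in this way, with an $\ell=1$ pump of width $w_1$ and a cigar-shaped BEC of width $w$. For large recoil energy they kept two pairs of modes, describing rotatory (vortex forming) and normal SR, and found the gain ratio $(w_1/w)^2$. The vortex then prevails only for $w_1\gtrsim w$. Later work treated higher pump charges in mean-field theory \cite{Das}, atoms confined to a ring \cite{Robb}, and ring cavities \cite{Liu}. The selection of a Gaussian Stokes wave by a vortex pump has been seen in Brillouin scattering \cite{Kopalkin}.

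The competition itself has been solved for permutation-symmetric emitters with finitely many channels of prescribed rates, where the losing fractions fall as powers of the atom number \cite{Mok}. In an extended cloud the rates have to be found, there are infinitely many channels, and propagation mixes the modes within each one. Three-dimensional theories of pencil-shaped samples describe the undepleted stage \cite{Mostowski}. The collective modes of an elongated cloud were recently imaged, and their competition was simulated without the dispersive interaction \cite{Gavalda}.

The present paper removes the mode truncation of Ref.~\cite{Tasgin}, and with it the condition on the widths. We bound all competing channels from above, bound the vortex channel from below, and combine the two bounds into one on the final state. They hold for every pump charge and radial profile. We then show that the parameter controlling the selection is the Fresnel number.

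We consider $N$ atoms in an axially symmetric mode $\varphi_0(r)$, uniform over $0<z<L$ and with open ends. A collimated, far off-resonant pump $u(r)e^{i\ell\phi}$ of wave number $k$ travels toward $-z$. As in the large recoil energy Hamiltonian of Ref.~\cite{Tasgin}, we retain first-order backscattering out of the mode $\varphi_0$ and omit the diagonal light shifts, so that ($\hbar=1$)
\begin{equation}
\hat{\cal H}_{\rm int}=\int d^3{\bf r}\,\eta(r)e^{i\ell\phi}\,
\hat b^\dagger({\bf r})\hat E^\dagger({\bf r})\frac{\hat c_0}{\sqrt N}+{\rm h.c.}
\label{Hint}
\end{equation}
Here $\hat c_0$ annihilates a condensate atom, $\hat b$ is the envelope of the atoms with recoil $2k$, $\hat E$ is the flux-normalized envelope of the backscattered light, and $\eta\propto\sqrt N u\varphi_0$ is real. The transverse motion of the recoiled atoms is generated by any axially symmetric Hamiltonian $h$ that is bounded below \cite{PS1}. We neglect their axial drift, the depletion of the pump, and the transit time of light.

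The normalized profile $\chi=\eta/(\int\eta^2d^2r)^{1/2}$ defines radial averages $\langle f\rangle=\int f\chi^2d^2r$. We will need
\begin{equation}
G=k\!\int\!\eta^2d^2r,\quad z_0=k\langle r^4\rangle^{1/2},\quad
d=\Big\langle\Big|\ln\frac{r}{r'}\Big|\Big\rangle,
\end{equation}
all assumed finite, where $r$ and $r'$ are averaged independently. A photon of transverse wave number $q$ has the axial phase mismatch $\kappa=q^2/2k$. We keep all modes in an aperture $\kappa<\kappa_c$ that contains the diffraction cone, $\kappa_cz_0\ge1$.

We begin with the undepleted stage, $\hat c_0\to\sqrt N$. With $\hat\beta^\dagger=e^{i\ell\phi}\hat b^\dagger$, the light obeys
\begin{equation}
\Big(\partial_z-\frac{i}{2k}\nabla_\perp^2\Big)\hat E=-i\eta\hat\beta^\dagger ,
\label{parax}
\end{equation}
projected on the aperture, and it contributes $i\eta\hat E$ to $\partial_t\hat\beta^\dagger$. The components $e^{in\phi}$ decouple. In channel $n$ the photon carries OAM $n$ and the atom has winding number $m=\ell-n$. Thus $n=0$ is rotatory SR with complete transfer, and $n=\ell$ is normal SR.

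Solving Eq.~(\ref{parax}) by a Hankel transform gives $\partial_t\hat\beta_n^\dagger=M_n\hat\beta_n^\dagger+\hat\xi_n$, where
\begin{eqnarray}
(M_nf)(z)&=&ih_nf(z)+\frac{G}{2\pi}\int_0^z\!dz'\!\int_0^{\kappa_c}\!d\kappa\nonumber\\
&&\times\,e^{-i\kappa(z-z')}|\chi_{n\kappa}\rangle\langle\chi_{n\kappa}|f(z')\rangle .
\label{M}
\end{eqnarray}
The kets are radial functions, $\chi_{n\kappa}=\chi(r)J_n(qr)$, and $h_n$ is the radial part of $h$ at winding number $\ell-n$. The restriction $z'<z$ contains the propagation effects. The incoming vacuum gives a white noise $\hat\xi_n$, whose antinormally ordered correlation is the gain operator ${\cal G}_n=M_n+M_n^\dagger$. Each channel is therefore in a Gaussian state whose one-body density matrix $\rho_n$ satisfies
\begin{equation}
\rho_n(t)+1=e^{M_nt}e^{M_n^\dagger t}.
\label{rho}
\end{equation}

The competing channels are the simpler ones. With $\tilde f(\kappa)=\int_0^Le^{i\kappa z}f(z)dz$, Eq.~(\ref{M}) gives
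\begin{equation}
(f,{\cal G}_nf)=\frac{G}{2\pi}\int_0^{\kappa_c}d\kappa\,
|\langle\chi_{n\kappa}|\tilde f(\kappa)\rangle|^2 .
\label{form}
\end{equation}
By the Schwarz inequality and Parseval's identity, the largest gain $G_n=\|{\cal G}_n\|$ of channel $n$ obeys \cite{PS2}
\begin{equation}
G_n\le G\sup_{\kappa<\kappa_c}\langle J_n^2(qr)\rangle .
\label{Gn}
\end{equation}
Equality is approached for $L\to\infty$, when $\tilde f$ can be concentrated at one $\kappa$. For $n=0$ the supremum is 1. The maximum of $|J_n(x)|$ decreases with $|n|$ \cite{Landau}, and that of $J_1$ is $0.58187$. Hence $G_n\le\mu G$ for all $n\ne0$, where
\begin{equation}
\mu=\sup_{n\ne0,\,q}\langle J_n^2(qr)\rangle\le0.3386 .
\label{mu}
\end{equation}
A thin annular profile approaches the limit $\max J_1^2$. The origin of this gap is diffraction. Light with $n=0$ can be uniform across the cloud, whereas light with $n\neq0$ needs a finite $q$ to penetrate its own centrifugal barrier.

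Equation (\ref{rho}) implies $d\,{\rm Tr}\rho_n/dt={\rm Tr}[{\cal G}_n(\rho_n+1)]$. Since $\sum_nJ_n^2=1$, the total spontaneous rate is $\sum_n{\rm Tr}\,{\cal G}_n=G\kappa_cL/2\pi$. The mean number $N_\perp$ of recoiled atoms with $m\ne\ell$ thus satisfies $\dot N_\perp\le\mu GN_\perp+G\kappa_cL/2\pi$, or
\begin{equation}
N_\perp(t)\le\frac{\kappa_cL}{2\pi\mu}\left(e^{\mu Gt}-1\right).
\label{Nperp}
\end{equation}
This counts every winding number and every radial and axial mode, for any $L$ and $h$.

A large $G_0$ does not by itself guarantee growth of the vortex, because propagation and atomic motion can carry the excitation out of the mode of highest gain. We now show that the growth is sustained. For a wave $e^{-i\zeta z}$ arriving from $z=-\infty$, with ${\rm Im}\,\zeta>0$, the operator $M_0$ reduces to the radial operator
\begin{equation}
M(\zeta)=ih_0-\frac{iG}{2\pi}\int_0^\infty\frac{\Pi_\kappa\,d\kappa}{\kappa-\zeta}.
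\label{symbol}
\end{equation}
Here $\Pi_\kappa=|\chi_{0\kappa}\rangle\langle\chi_{0\kappa}|$ for $\kappa<\kappa_c$, and $\Pi_\kappa=0$ beyond. Let $\Pi=|\chi\rangle\langle\chi|$. From $0\le\Pi_\kappa\le1$ and $0\le1-J_0(x)\le x^2/4$ we have
\begin{equation}
M(\zeta)+M(\zeta)^\dagger\le G,\quad
\|\Pi_\kappa-\Pi\|\le\min(1,\kappa z_0).
\label{basic}
\end{equation}

We take $\zeta=ye^{i\theta}/z_0$, with $0<y<1/e$ and $0<\theta<\pi/2$, and write
\begin{equation}
\frac1{\kappa-\zeta}=\frac{\Theta(\kappa-|\zeta|)}{\kappa}+s(\kappa),
\end{equation}
$\Theta$ being the step function. Direct integration gives $\int_0^\infty s\,d\kappa=i(\pi-\theta)$, so that
\begin{eqnarray}
M(\zeta)&=&\frac g2\,\Pi+i(h_0-A)+R,\label{split}\\
g&=&G\Big(1-\frac\theta\pi\Big),\quad
A=\frac{G}{2\pi}\int_{|\zeta|}^\infty\Pi_\kappa\frac{d\kappa}{\kappa},
\end{eqnarray}
with the remainder $R=-i(G/2\pi)\int_0^\infty(\Pi_\kappa-\Pi)s\,d\kappa$. We have $|s|\le|\zeta|/(\kappa|\kappa-\zeta|)$ and $|\kappa-\zeta|\ge(\kappa+|\zeta|)\sin(\theta/2)$. Using Eq.~(\ref{basic}) on either side of $\kappa=1/z_0$ then yields
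\begin{equation}
\|R\|\le\epsilon\equiv\frac{Gy\,[1+\ln(1+1/y)]}{2\pi\sin(\theta/2)} .
\label{eps}
\end{equation}

The positive trace-class operator $A$ is a collective level shift, and it acts mainly on $\chi$. Indeed, Eq.~(\ref{basic}) gives
\begin{equation}
\Lambda\equiv\langle\chi|A|\chi\rangle\ge\frac{G}{2\pi}\Big(\ln\frac1y-1\Big).
\label{Lambda}
\end{equation}
On the other hand, ${\rm Tr}[(1-\Pi)\Pi_\kappa]$ is the variance of $J_0(qr)$, that is, half the average of $[J_0(qr)-J_0(qr')]^2$. The coaxial-capacitor integral $\int_0^\infty[J_0(qr)-J_0(qr')]^2dq/q=|\ln(r/r')|$, together with $d\kappa/\kappa=2dq/q$, leads to
\begin{equation}
{\rm Tr}[(1-\Pi)A]\le D\equiv Gd/2\pi ,
\label{D}
\end{equation}
independently of $y$.

We choose the zero of energy at the bottom of $h_0$, and assume that $\bar\omega=\langle\chi|h_0|\chi\rangle$ is finite. For $\Lambda>\bar\omega$ the operator $h_0-A$ has a negative expectation value. As $A$ is compact, $h_0-A$ then has a normalized ground state $\psi$, with $\langle\psi|A|\psi\rangle\ge\Lambda-\bar\omega$. Let $P=|\langle\psi|\chi\rangle|^2$. Splitting $\psi$ along and orthogonal to $\chi$, we find
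\begin{eqnarray}
\langle\psi|A|\psi\rangle&\le&\big[\sqrt{P\Lambda}+\sqrt{(1-P)D}\,\big]^2\nonumber\\
&\le&P\Lambda+\tfrac12(1-P)\Lambda+3D ,
\end{eqnarray}
and therefore
\begin{equation}
1-P\le(6D+2\bar\omega)/\Lambda .
\label{P}
\end{equation}
For $h=0$ this improves to $1-P\le D/\Lambda$, because $\psi$ is then the top eigenvector of $A$ and $A\ge\Lambda|\psi\rangle\langle\psi|$. In either case the collective shift binds a state close to the amplified profile $\chi$.

To follow the growth of this state, write $e^{M(\zeta)t}\psi=a\psi+x$ with $x\perp\psi$, and set $W=|a|^2-\|x\|^2$. The term $i(h_0-A)$ in Eq.~(\ref{split}) conserves $W$. The first term contributes $gP|a|^2-g|\langle\chi|x\rangle|^2$ to $\dot W$, and $|\langle\chi|x\rangle|^2\le(1-P)\|x\|^2$. Including the remainder,
\begin{equation}
\dot W\ge(gP-2\epsilon)|a|^2-[g-(gP-2\epsilon)]\|x\|^2 .
\end{equation}
Since $g\le G$, we get $\dot W\ge\Gamma W$ for any rate $\Gamma$ with
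\begin{equation}
G/2\le\Gamma\le gP-2\epsilon ,
\label{Gamma}
\end{equation}
and so $\|e^{M(\zeta)t}\psi\|^2\ge W\ge e^{\Gamma t}$.

Every $\Gamma$ in $[G/2,G)$ can be reached. One first takes $\theta$ so small that $g>\Gamma$. One then lowers $y$, which sends $\epsilon\to0$ and $P\to1$ by Eqs.~(\ref{eps}), (\ref{Lambda}) and (\ref{P}). This fixes
\begin{equation}
\alpha={\rm Im}\,\zeta=y\sin\theta/z_0 ,
\end{equation}
where $\alpha z_0$ depends only on $\Gamma/G$, $d$ and $\bar\omega/G$.

It remains to cut the wave to the length of the cloud. By Eq.~(\ref{basic}), $e^{M(\zeta)t}$ is bounded by $e^{Gt/2}$ in the upper half plane, where it is analytic. It therefore defines a causal, translation-invariant operator on the whole $z$ axis, with the same norm bound. By causality, the restriction of this operator to $0<z<L$ is $e^{M_0t}$. We apply it to $e^{-i\zeta z}\psi\,\Theta(L-z)$. For $z<L$ the output is $e^{-i\zeta z}e^{M(\zeta)t}\psi$. The parts of the input in $0<z<L$ and in $z<0$ have squared norms $(e^{2\alpha L}-1)/2\alpha$ and $1/2\alpha$. The triangle inequality on $0<z<L$ then gives
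\begin{equation}
\|e^{M_0t}\|\ge e^{\Gamma t/2}-\frac{e^{Gt/2}}{\sqrt{e^{2\alpha L}-1}} .
\label{cut}
\end{equation}
We call the condensate {\it slender} if
\begin{equation}
\alpha L\ge1+(G/\Gamma-1)\ln 2N .
\label{slender}
\end{equation}
The second term of Eq.~(\ref{cut}) is then at most half the first up to the time $T=(2/\Gamma)\ln2N$. By Eq.~(\ref{rho}), the occupation $\bar n$ of the most populated vortex mode obeys
\begin{equation}
\bar n(t)+1=\|e^{M_0t}\|^2\ge\tfrac14e^{\Gamma t},\qquad t\le T .
\label{growth}
\end{equation}
This interval covers the entire undepleted stage. Eliminating $t$ between Eqs.~(\ref{Nperp}) and (\ref{growth}), we obtain
\begin{equation}
N_\perp\le\frac{\kappa_cL}{2\pi\mu}\,[4(\bar n+1)]^\nu,\qquad \nu=\frac{\mu G}{\Gamma}<1 .
\label{main1}
\end{equation}
{\it In a slender condensate all competing channels together are bounded by a power $\nu$ of the vortex population, with $\nu$ as close to $\mu\le0.3386$ as desired.} No condition on $\ell$, on the ratio of the widths, or on the strength of the transverse motion has been used \cite{PS3}.

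To include {\it depletion}, we restore the operator $\hat c_0$ and take the pulse to be short compared with the transverse motion, $h=0$. Eliminating the light from Eq.~(\ref{Hint}) gives a master equation with one collective jump operator for each eigenmode of each ${\cal G}_n$ \cite{Carmichael}. It differs from the undepleted master equation in two places. Every jump operator is multiplied by $\hat c_0/\sqrt N$. The dispersive Hamiltonian, which stems from the anti-Hermitian part of $M_n$, is multiplied by $\hat c_0^\dagger\hat c_0/N$.

After $j$ jumps, all jump rates and the whole generator of the evolution between jumps are thus multiplied by the same number $1-j/N$. Rescaling each waiting time by that number maps the depleted trajectories onto the undepleted ones, up to the $N$th jump and with the same probabilities. Each jump adds one atom to its channel, and the channel populations are constant between jumps. The winding numbers of the first $K\le N$ recoiled atoms therefore have exactly the same distribution as in the undepleted problem. In the latter the channels are statistically independent. This step adapts the embedding of urn schemes in branching processes \cite{Athreya}.

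Let $X_K$ be the number of these $K$ atoms that have $m\ne\ell$, and let $\tau$ be the time at which the undepleted vortex channel alone reaches $K$ atoms. Its most populated mode has a geometric number distribution, in which no value has probability above $1/(\bar n+1)$. By Eq.~(\ref{growth}),
\begin{equation}
\Pr(\tau>t)\le\frac{K}{\bar n+1}\le4Ke^{-\Gamma t},\qquad t\le T .
\end{equation}
The event $\tau>T$ contributes at most $4K^2e^{-\Gamma T}\le1$ to the mean of $X_K$. Otherwise $X_K$ is at most the population of the other channels at the time $\tau$. These are independent of $\tau$, so Eq.~(\ref{Nperp}) applies at that time. The variable $Y=e^{\Gamma\min(\tau,T)}$ satisfies $\Pr(Y>v)\le\min(1,4K/v)$, and integrating this tail gives $\overline{Y^\nu}\le(4K)^\nu/(1-\nu)$. We arrive at our main result,
\begin{equation}
\frac{\overline{X_K}}{K}\le\frac1K+\frac{4^\nu\kappa_cL}{2\pi\mu(1-\nu)}\,K^{\nu-1},
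\label{main2}
\end{equation}
valid under condition (\ref{slender}) for all $K\le N$.

Take $K=N$, $\Gamma=0.999\,G$, and a length proportional to $\ln N$ that satisfies Eq.~(\ref{slender}). {\it The mean fraction of the condensate that ends outside the charge-$\ell$ vortex channel is then $O(N^{-0.66})$, for every pump charge and every pair of radial profiles.} The form of this power law is the one found in Ref.~\cite{Mok} for prescribed rates. Here the exponent follows from diffraction, and the bound includes infinitely many modes and their dispersive coupling.

We now turn to the case of Ref.~\cite{Tasgin}, an $\ell=1$ LG pump and a Gaussian condensate, for which
\begin{equation}
\chi^2=\frac{r^2e^{-r^2/\sigma^2}}{\pi\sigma^4},\qquad
\frac1{\sigma^2}=\frac1{w^2}+\frac1{w_1^2}.
\label{gauss}
\end{equation}
All ratios $G_n/G_0$ are unchanged when $w$ and $w_1$ are exchanged, at any length. The leading channel therefore cannot be decided by which width is the larger. The ratio $(w_1/w)^2$ results from assigning a single fixed transverse mode to the light and to the atoms in each channel.

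Weber's integral \cite{Watson} gives $\langle J_n^2\rangle=d[xe^{-x}I_n(x)]/dx$, with $x=q^2\sigma^2/2$. For $n=1$ this is $xe^{-x}[I_0(x)-I_1(x)]$, whose maximum is $0.264$ at $x=0.79$. For $|n|\ge2$ we have $J_n^2<0.237$. Hence $\mu=0.264$, the ratio $G_0/G_1$ tends to $3.79$ in a long cloud for every $w_1/w$, and Eq.~(\ref{main2}) gives $O(N^{-0.73})$.

The constants are explicit, though not optimized, and $1/\alpha$ grows quickly as $\Gamma\to G$. For the profile (\ref{gauss}) one has $d=\ln2-1/4$. With $h=0$, the choice $\theta=\pi/4$ and $y=0.01$ allows $\Gamma=0.61\,G$ and $\nu<0.44$, with $\alpha z_0=0.007$.

Normal SR also has a partner that is absent from the two-mode picture. Since $J_{-n}=(-1)^nJ_n$, we have $M_n=M_{-n}$ for $h=0$. The winding numbers $m$ and $2\ell-m$ are then equally likely, with or without depletion and for any $L$. The mean OAM per recoiled atom is exactly $\ell\hbar$, and normal SR never takes more than half of the atoms on average. An unfavorable geometry only broadens the distribution around $m=\ell$.

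A practical measure of slenderness follows from comparing the gains, which is the criterion used in Ref.~\cite{Tasgin}. The aperture plays no role here and we let $\kappa_c\to\infty$. Equation (\ref{form}) can be written ${\cal G}_n=VV^\dagger$, where $V$ propagates an incoming beam freely and multiplies it by $\eta$. Consequently
\begin{equation}
G_n=\sup_E\int_0^Ldz\int d^2r\,\eta^2|E|^2 ,
\label{var}
\end{equation}
over free paraxial beams of unit flux and OAM $n$. We define the Fresnel number as $F=k\langle r^2\rangle/2L$.

For $n=0$ we try a Gaussian beam focused at the center, $|E|^2=(\cos^2\vartheta/\pi b)\exp(-r^2\cos^2\vartheta/b)$, where $z-L/2=kb\tan\vartheta$. We choose $b=L/(2\sqrt3k)$, so that $|\vartheta|\le\pi/3$ and $\langle r^2\rangle/b=4\sqrt3F$. The mean of $\cos^2\vartheta$ on this interval is below $0.707$, and Jensen's inequality yields
\begin{equation}
G_0\ge\frac G\pi\int_{-\pi/3}^{\pi/3}\!d\vartheta\,\big\langle e^{-r^2\cos^2\vartheta/b}\big\rangle
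\ge\frac23\,G\,e^{-4.9F}.
\label{G0}
\end{equation}
Comparison with Eq.~(\ref{mu}) shows that {\it the charge-$\ell$ vortex has strictly the largest gain whenever $F<0.138$}, for any $\ell$ and any profile. For Eq.~(\ref{gauss}), where $F=k\sigma^2/L$, it suffices that $F<0.18$. A sodium condensate with $w=1\,\mu$m and $L=200\,\mu$m has $F<0.054$, so that $G_0>1.9\,G_n$ for all $n\neq0$ and every collimated $\ell=1$ LG pump \cite{PS4}.

Some restriction on $F$ is unavoidable. Equation (\ref{var}) gives $G_n\le L\max\eta^2$. As $L\to0$ this value is approached in every channel, by a narrow ring of light placed at the maximum of $\eta^2$. Thus $G_0/G_n\to1$ for $F\to\infty$. For Eq.~(\ref{gauss}) the upper bound reads $G_0\le G/(\pi eF)$. An $n=1$ LG trial beam of local squared width $B\sigma^2$ has $\langle|E|^2\rangle=2B/[\pi\sigma^2(1+B)^3]$. If $B=1/2$ at the center and $F\ge1$, then $1/2\le B\le1$ throughout the cloud, and $G_1\ge G/(4\pi F)$. Therefore
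\begin{equation}
G_0/G_1\le4/e<1.48\qquad(F\ge1),
\end{equation}
however wide the pump is. A wide pump alone does not produce a large gain ratio.

We finally note the limits of these results. Our bounds do not decide which channel leads at Fresnel numbers above those obtained from Eq.~(\ref{G0}). Equation (\ref{main2}) is exact for the Hamiltonian (\ref{Hint}) with $h=0$, in which the initial mode empties without changing its shape. Hole burning and repeated recoils late in the pulse are not described. Neither is the forward scattering that drives the small recoil energy transition of Ref.~\cite{Tasgin}.

In summary, we have shown that SR in a slender condensate transfers the full OAM of the pump to almost every recoiling atom, with no condition on the relative widths. The selection survives the competition of all paraxial modes, propagation and, for short pulses, depletion of the condensate mode. It rests on a gap in the gain that diffraction imposes on every mode carrying OAM, and it holds for vortices of any charge.

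\begin{thebibliography}{99}
\bibitem{PS3} A slow axial taper $0\le\eta(r,z)/\eta(r)\le1$ changes only numerical factors. It multiplies ${\cal G}_n$ on both sides by a contraction, so Eq.~(\ref{Nperp}) still holds. By causality, $\|e^{M_0t}\|$ is at least its value for a central segment alone, which we choose to satisfy Eq.~(\ref{slender}). If the taper changes $M_0$ on that segment by $\delta M$, Duhamel's formula bounds the change of $e^{M_0t}$ by $t\|\delta M\|e^{Gt/2}$. For $T\|\delta M\|e^{(G-\Gamma)T/2}\le1/4$, Eq.~(\ref{growth}) holds with $1/16$ in place of $1/4$.
\end{thebibliography}

\end{document}
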